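# A short proof of the optimal regularity of the planar arrival time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang and Zhu proved, in two papers, that the arrival time of a convex curve shortening flow has log-Lipschitz derivatives of order 24, and that these need not be Lipschitz. We give a short proof of both statements, starting from the Gage–Hamilton theorem. For the normalized support function the flow is an exactly quadratic equation, and one ODE estimate gives both the expansion at the extinction point and the examples. The failure of smoothness comes down to $1+\frac{10}{7}-\frac{35}{13}\ne0$.

## 1. Introduction

Let $\Omega\subset\mathbb R^2=\mathbb C$ be a bounded convex domain. Its *arrival time* is the viscosity solution of

$$
\Delta U-\frac{D^2U(DU,DU)}{|DU|^2}=-1\ \text{ in }\Omega,\qquad U=0\ \text{ on }\partial\Omega .
$$

The curves $\Gamma_t=\{U=t\}$ move by curvature and shrink to a point at time $T=\max U$. We take this point as the origin.

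Huisken [H] proved that convex arrival times are $C^2$. Kohn and Serfaty [KS] proved $C^3$ regularity in the plane, and Šešum [Se] showed that this fails in higher dimensions. Strehlke [St] found the possible leading corrections to the quadratic term. The optimal planar result is due to Huang and Zhu. It is the following theorem, which contains Theorems 1.1 and 1.2 of [HZ1] (counting the theorems of that introduction in order) and the planar non-smoothness theorem of [HZ2].

**Theorem.**

**(a)** *There are real homogeneous polynomials $P_d$ of degree $d$ and a number $c\in\mathbb C$ such that, near $0$,*

$$
T-U(z)=\frac{|z|^2}{2}+\sum_{d=4}^{26}P_d(z)-2\operatorname{Re}\big(c\,z^{15}\bar z^{10}\big)\log|z|+\mathcal R(z),
$$

*where $|D^j\mathcal R(z)|\le C_{j,\varepsilon}|z|^{27-\varepsilon-j}$ for all $j\ge0$ and $\varepsilon>0$.*

**(b)** *$U\in C^{24,\alpha}_{\rm loc}(\Omega)$ for every $0<\alpha<1$. More precisely, for each compact $K\subset\Omega$,*

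$$
|D^{24}U(z)-D^{24}U(z')|\le C_K|z-z'|\big(1+\big|\log|z-z'|\big|\big)\qquad(z,z'\in K,\ z\neq z').
$$

**(c)** *There is a smooth strictly convex $\Omega$ for which $c\ne0$. Its arrival time is not $C^{24,1}$ at the origin.*

### What is new

The contribution of this note is the proof.

In [HZ1] the rescaled curve is written as a radial graph, whose equation has a non-polynomial nonlinearity. The graph is expanded starting from Strehlke's asymptotics. The expansion is then inverted coefficient by coefficient, and the resulting terms are shown to be polynomials. Sharpness requires the second paper [HZ2]. There an obstruction is derived for the elliptic equation, transferred to the parabolic equation, and realized by an iterated stable manifold construction.

We work throughout with one equation for the support function, $(1+Av)(1+Bv)=1$. The operators $A$ and $B$ are linear and act diagonally on monomials. This has four consequences.

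- The nonlinearity is a single product, so it needs no Taylor expansion or remainder estimates.
- The expansion is polynomial from the outset, apart from one logarithm. The inverse function theorem replaces the recursive inversion.
- The relevant coefficient of the logarithm is a sum of three fractions.
- The examples come from one contraction for the same equation. No transfer of the obstruction is needed.

Several ideas are borrowed. The frequency count in Lemma 2 and the notation $O_*$ are from [HZ1]. The plan of treating the obstruction as a polynomial in three free coefficients, and then prescribing them, is from [HZ2]. The support function parametrization is classical. The contraction is the Lyapunov–Perron method (compare [EW, St]), in a Fourier norm of the kind used in [DR]. We do not treat the higher-dimensional results of [HZ1, HZ2].

### What we assume

We use only the following classical facts. The level sets of $U$ agree with the classical curve shortening flow [ES1, CGG]. They are smooth for $0<t<T$ even if $\partial\Omega$ is not [ES3, §5]. Put

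$$
s=\sqrt{2(T-t)}.
$$

By Gage and Hamilton [GH], for $0<t<T$ the curve $\Gamma_t$ has positive curvature $\kappa$ and encloses area $\pi s^2$. It shrinks to a point, and the rescaled flow converges exponentially to a circle. Precisely, if $e^{i\theta}$ denotes the outer normal, there is $\delta>0$ such that

$$
\partial_\theta^j(s\kappa)=O(s^\delta)\quad\text{as }s\to0,\qquad\text{for every }j\ge1. \tag{1}
$$

See [GH, §5.7], or [AB] for a short proof of exponential convergence.

### Notation

We regard functions of $(s,\theta)$ as functions of $\zeta=se^{i\theta}$. For $f$ smooth in a punctured neighbourhood of $0$, we write $f=O_*(s^\gamma)$ if

$$
(s\partial_s)^l\partial_\theta^jf=O(s^\gamma)\quad\text{for all }j,l\ge0.
$$

Equivalently, $D^jf=O(|\zeta|^{\gamma-j})$ for all $j\ge0$ in Cartesian coordinates. Exponents add under multiplication. We write $f=O_*(s^{m-})$ if $f=O_*(s^\gamma)$ for every $\gamma<m$.

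## 2. A quadratic equation

Let $h(s,\theta)$ be the support function of $\Gamma_t$. Then $h+h_{\theta\theta}=1/\kappa$, and the flow equation $h_t=-\kappa$ reads $h_s=s\kappa$. Thus $h_s(h+h_{\theta\theta})=s$. Put

$$
h=s(1+v),\qquad A=1+s\partial_s,\qquad B=1+\partial_\theta^2,\qquad L=A+B .
$$

Since $h_s=1+Av$ and $h+h_{\theta\theta}=s(1+Bv)$, the flow equation is $(1+Av)(1+Bv)=1$. Equivalently,

$$
\boxed{\,Lv=-Av\cdot Bv.\,} \tag{2}
$$

We also use it in the form

$$
s\partial_sv=-v-\frac{Bv}{1+Bv}. \tag{3}
$$

Our starting estimate is

$$
v=O_*(s^\delta). \tag{4}
$$

Indeed, $1+v=s^{-1}\int_0^s\sigma\kappa(\sigma,\theta)\,d\sigma$, so (1) gives $\partial_\theta^jv=O(s^\delta)$ for $j\ge1$. The curve $\Gamma_t$ and the circle $|z|=s$ enclose the same area, so neither lies strictly inside the other. Hence $v(s,\cdot)$ has a zero, and $v=O(s^\delta)$ as well. Repeated differentiation of (3) bounds the remaining derivatives.

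The point of $\Gamma_t$ with outer normal $e^{i\theta}$ is $X=(h+ih_\theta)e^{i\theta}$. Therefore

$$
X(\zeta)=\zeta\,(1+v+iv_\theta),\qquad T-U(X(\zeta))=\tfrac12|\zeta|^2. \tag{5}
$$

The Jacobian of $X$ with respect to $\zeta$ is $h_s(h+h_{\theta\theta})/s=1$. So $X$ is a diffeomorphism from the punctured disc $0<|\zeta|<\sqrt{2T}$ onto $\Omega\setminus\{0\}$, and $U$ is smooth away from $0$.

## 3. The linear operator

We say that the monomial $s^me^{ik\theta}$ has *degree* $m$ and *frequency* $k$. The operators $A$, $B$, $L$ multiply it by

$$
1+m,\qquad 1-k^2,\qquad m-\mu_k,\qquad\text{where }\mu_k=k^2-2 .
$$

So $L$ annihilates $e_k=s^{\mu_k}e^{ik\theta}$ for $k\in\mathbb Z$, and $L(e_k\log s)=e_k$. The functions $e_0$ and $e_{\pm1}$ are unbounded at $0$. The others are polynomials: $e_{-k}=\bar e_k$, and

$$
e_2=\zeta^2,\qquad e_3=\zeta^5\bar\zeta^2,\qquad e_4=\zeta^9\bar\zeta^5,\qquad e_5=\zeta^{14}\bar\zeta^9
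$$

have degrees $2,7,14,23$. The next degree is $\mu_6=34$.

For a function $f=\sum_k\hat f_k(s)e^{ik\theta}$ on $0<s\le s_0$, put

$$
[f]_{k,\gamma}=\sup_{0<s\le s_0}s^{-\gamma}|\hat f_k(s)| .
$$

On the $k$-th Fourier coefficient, $L$ acts as $s\partial_s-\mu_k$. For $\gamma\notin\mathbb Z$ we therefore define a right inverse $G$ of $L$, coefficient by coefficient, by

$$
\widehat{Gf}_k(s)=\int_{\sigma_k}^s\Big(\frac s\sigma\Big)^{\mu_k}\hat f_k(\sigma)\,\frac{d\sigma}\sigma,
\qquad
\sigma_k=\begin{cases}0,&\mu_k<\gamma,\\ s_0,&\mu_k>\gamma.\end{cases}
$$

Integrating the bound $|\hat f_k(\sigma)|\le[f]_{k,\gamma}\,\sigma^\gamma$ gives, in both cases,

$$
[Gf]_{k,\gamma}\le\frac{[f]_{k,\gamma}}{|\gamma-\mu_k|}. \tag{6}
$$

**Lemma 1.** *Let $\gamma\notin\mathbb Z$. If $u$ is smooth for $0<s\le s_0$ and $Lu=O_*(s^\gamma)$, then there are constants $b_k$ such that*

$$
u=\sum_{\mu_k<\gamma}b_ke_k+O_*(s^\gamma).
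$$

*Proof.* Let $f=Lu$. The difference $\hat u_k-\widehat{Gf}_k$ solves the homogeneous ODE, so it equals $b_ks^{\mu_k}$ for some $b_k$. When $\mu_k>\gamma$, evaluation at $s_0$ shows that it equals $\hat u_k(s_0)(s/s_0)^{\mu_k}$. By (6), the function $R=u-\sum_{\mu_k<\gamma}b_ke_k$ therefore satisfies

$$
[R]_{k,\gamma}\le C[f]_{k,\gamma}+s_0^{-\gamma}|\hat u_k(s_0)|\qquad\text{for all }k.
$$

The right side decays faster than any power of $|k|$, by integration by parts in $\theta$. Hence $\partial_\theta^jR=O(s^\gamma)$ for all $j$. The equation $s\partial_sR=f-2R-R_{\theta\theta}$ bounds the remaining derivatives. ∎

## 4. The formal solution

Take parameters $a_2,\dots,a_5\in\mathbb C$, and put $a_{-k}=\bar a_k$ and $x_k=a_ke_k$. To solve (2) degree by degree, we need functions $p_2,\dots,p_{24}$ with

$$
Lp_m=q_m,\qquad\text{where}\quad q_m=-\sum_{\substack{j+l=m\\ j,l\ge2}}Ap_j\cdot Bp_l . \tag{7}
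$$

We define them recursively by the following rule.

> To obtain $p_m$, divide each monomial of $q_m$ by its $L$-eigenvalue, or multiply it by $\log s$ if that eigenvalue is zero. Then add $x_k+x_{-k}$ if $m=\mu_k$.

The rule commutes with complex conjugation, so it produces real functions.

**Lemma 2.** *For $m\ne23$, the function $p_m$ is a homogeneous polynomial of degree $m$ in $\zeta,\bar\zeta$. The function $p_{23}$ is such a polynomial plus $2\operatorname{Re}(c\,e_5)\log s$. Here $c$ is a universal polynomial in $a_2,a_3,a_4$ and their conjugates, and it is not identically zero.*

*Proof.* We claim that, for $m\le22$, both $p_m$ and $q_m$ are linear combinations of products of $x_{\pm2},x_{\pm3},x_{\pm4}$ of total degree $m$, with coefficients independent of the parameters.

Assume this in degrees below $m$. By (7) it then holds for $q_m$, and each product in $q_m$ has at least two factors. It remains to see that none of these products has $L$-eigenvalue zero. That would require degree and frequency $(2,\pm2)$, $(7,\pm3)$ or $(14,\pm4)$. The factors have degrees $2$, $7$ and $14$, so no product of two or more has degree $2$ or $7$. Such a product of degree $14$ is of one of two kinds:

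- seven factors $x_{\pm2}$, with frequency $\equiv2\pmod4$;
- two factors $x_{\pm3}$, with frequency $0$ or $\pm6$.

Neither has frequency $\pm4$, and the claim follows.

Now $q_{23}$ and $q_{24}$ involve only $p_2,\dots,p_{22}$, so they too are combinations of such products. Since $24$ is not among the $\mu_k$, the only logarithm comes from the part $ce_5+\bar ce_{-5}$ of $q_{23}$ with frequency $\pm5$.

The product $x_{-2}x_3x_4=\bar a_2a_3a_4\,e_5$ belongs to this part. We compute its coefficient, treating the $x_k$ as independent variables. On $x_k$, the operators $A$ and $B$ have eigenvalues $\alpha_k$ and $-\alpha_k$, where $\alpha_k=k^2-1$. Write $A_{jk},B_{jk}$ for their eigenvalues on $x_jx_k$:

| product | degree | frequency | $A_{jk}$ | $B_{jk}$ |
|---|---|---|---|---|
| $x_{-2}x_3$ | $9$ | $1$ | $10$ | $0$ |
| $x_{-2}x_4$ | $16$ | $2$ | $17$ | $-3$ |
| $x_3x_4$ | $21$ | $7$ | $22$ | $-48$ |

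Let $\{j,k,l\}=\{-2,3,4\}$. By (7), the coefficient of $x_jx_k$ in $p_{\mu_j+\mu_k}$ is $2\alpha_j\alpha_k/(A_{jk}+B_{jk})$. Pairing this term with $x_l$ in (7), in both orders, multiplies the coefficient by $\alpha_l(A_{jk}-B_{jk})$. Summing over the three pairs, we find that the coefficient of $\bar a_2a_3a_4$ in $c$ is

$$
2\alpha_2\alpha_3\alpha_4\sum_{\{j,k\}}\frac{A_{jk}-B_{jk}}{A_{jk}+B_{jk}}
=720\Big(1+\frac{10}7-\frac{35}{13}\Big)=-\frac{17280}{91}\ne0 .
$$

A nonzero polynomial in $a_2,a_3,a_4$ and their conjugates cannot vanish on all of $\mathbb C^3$. ∎

## 5. Regularity

**Lemma 3.** *For each convex flow there are parameters $a_2,\dots,a_5$ such that*

$$
v=p_2+\dots+p_{24}+O_*(s^{25-}).
$$

*Proof.* Suppose $v=O_*(s^\beta)$ with $\beta>0$. Then $Lv=O_*(s^{2\beta})$ by (2). Lemma 1 gives $v=O_*(s^\gamma)$ for all $\gamma<\min(2\beta,2)$, because the unbounded terms $e_0,e_{\pm1}$ cannot occur. Starting from (4) and repeating this step, we obtain $v=O_*(s^{2-})$.

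Now let $2\le m\le24$. Suppose that the $a_k$ with $\mu_k<m$ have been chosen so that

$$
v=p_2+\dots+p_{m-1}+O_*(s^{m-}).
$$

Substitution into the right side of (2) gives

$$
Lv=q_2+\dots+q_m+O_*(s^{(m+1)-}).
$$

If $p_m$ contains a new parameter, set it to zero for the moment. Then $u=v-p_2-\dots-p_m$ satisfies $u=O_*(s^{m-})$ and $Lu=O_*(s^{(m+1)-})$. By Lemma 1, for each $\gamma\in(m,m+1)$,

$$
u=\sum_{\mu_k\le m}b_ke_k+O_*(s^\gamma).
$$

The bound on $u$ forces $b_k=0$ when $\mu_k<m$. When $\mu_k=m$, we have $b_k=\lim_{s\to0}s^{-m}\hat u_k(s)$. This is independent of $\gamma$, and $b_{-k}=\bar b_k$. Taking $a_k=b_k$ absorbs these terms into $p_m$ and completes the induction. ∎

### Proof of (a)

By Lemmas 2 and 3,

$$
v=p+\ell+O_*(s^{25-}),\qquad \ell=2\operatorname{Re}(c\,e_5)\log s,
$$

where $p$ is a real polynomial with no terms of degree below $2$. Consider the polynomial map $X_0=\zeta(1+p+ip_\theta)$. By (5), both $X$ and $X_0$ have the form $\zeta+O_*(s^3)$, and

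$$
X-X_0=\zeta(\ell+i\ell_\theta)+O_*(s^{26-})=O_*(s^{24-}).
$$

By the inverse function theorem, $W=\frac12|X_0^{-1}|^2$ is real analytic near $0$, and $W(z)=\frac12|z|^2+O(|z|^4)$.

We need one consequence of the chain rule. If a map $\Phi$ satisfies $|\Phi(\zeta)|\asymp|\zeta|$ and $D^j\Phi=O(|\zeta|^{1-j})$ for all $j\geq 1$, then $f\mapsto f\circ\Phi$ preserves each class $O_*(s^\gamma)$. This applies uniformly to convex combinations of $X$, $X_0$ and the identity. It also applies to $X^{-1}$. Indeed, $X$ extends to a $C^1$ map with $X(0)=0$ and $DX(0)=I$, and the derivative bounds follow inductively from $D(X^{-1})=(DX)^{-1}\circ X^{-1}$.

Integrate $\nabla W(z)=z+O_*(|z|^3)$ along the segment from $X_0(\zeta)$ to $X(\zeta)$. Since $\langle\zeta,i\zeta\rangle=0$, we get

$$
W(X)-W(X_0)=\big\langle\zeta+O_*(s^3),\,X-X_0\big\rangle=F(\zeta)+O_*(s^{27-}),
$$

where

$$
F(\zeta)=s^2\ell=2\operatorname{Re}\big(c\,\zeta^{15}\bar\zeta^{10}\big)\log|\zeta| .
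$$

In the same way, $\nabla F=O_*(s^{24-})$ and $X-\zeta=O_*(s^3)$ give $F(X)-F(\zeta)=O_*(s^{27-})$. Finally, $W(X_0)=\frac12s^2=T-U(X)$ by (5). Together these say that

$$
(T-U-W+F)\circ X=O_*(s^{27-}).
$$

Composing with $X^{-1}$ gives $T-U=W-F+O_*(|z|^{27-})$. Replacing $W$ by its Taylor polynomial of degree $26$ proves (a). ∎

### Proof of (b)

We may assume that $K$ is convex. The function $U$ is smooth away from $0$, and by (a) its derivatives of order at most $24$ extend continuously to $0$. So $U\in C^{24}(\Omega)$. Also by (a),

$$
|D^{25}U(z)|\le C\big(1+\log^+(1/|z|)\big)\qquad\text{on }K\setminus\{0\}.
$$

Integrate this along the segment from $z$ to $z'$, which has length $d=|z-z'|$. The integral of the right side is largest when the segment is centred at $0$. Hence

$$
|D^{24}U(z)-D^{24}U(z')|\le2C\int_0^{d/2}\big(1+\log^+(1/r)\big)\,dr\le C_K\,d\,(1+|\log d|).
$$

This implies the Hölder bounds. ∎

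## 6. Sharpness

**Lemma 4.** *Every $(a_2,a_3,a_4)\in\mathbb C^3$ occurs in Lemma 3 for some smooth strictly convex domain.*

*Proof.* Form $p=p_2+\dots+p_{14}$ with the given parameters. By (7), the polynomial $E=Lp+Ap\cdot Bp$ has only terms of degree at least $15$. We correct $p$ to an exact solution.

Fix $\gamma=29/2$ and let $s_0\le1$. For real continuous functions on $0<s\le s_0$, define

$$
\|f\|_\beta=\sum_k2^{|k|}[f]_{k,\beta}.
$$

The functions with $\|f\|_\gamma<\infty$ form a Banach space. The convolution formula for the Fourier coefficients of a product gives

$$
\|fg\|_\gamma\le\|f\|_0\|g\|_\gamma\le\|f\|_\gamma\|g\|_\gamma .
$$

By (6) and the identity $AGf=f-BGf$, the operators $AG$ and $BG$ on this space have norm at most

$$
M=1+\sup_k\frac{|1-k^2|}{|\gamma-\mu_k|}<\infty ,
$$

which does not depend on $s_0$.

The function $v=p+Gf$ solves (2) exactly when $f$ is a fixed point of

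$$
\mathcal T(f)=-E-Ap\cdot BGf-Bp\cdot AGf-AGf\cdot BGf .
$$

The number $\eta=\|E\|_\gamma+\|Ap\|_0+\|Bp\|_0$ is $O(s_0^{1/2})$. We have $\|\mathcal T(0)\|_\gamma\le\eta$, and on the ball $\|f\|_\gamma\le2\eta$ the map $\mathcal T$ has Lipschitz constant at most $(M+4M^2)\eta$. Choose $s_0$ so small that this constant is at most $\frac12$. Then $\mathcal T$ is a contraction of the ball into itself, so it has a fixed point.

Because of the weights $2^{|k|}$, the Fourier series of $v$ and $s\partial_sv$ may be differentiated termwise any number of times in $\theta$. So $v$ is a classical solution of $(1+Av)(1+Bv)=1$. Both factors tend to $1$ as $s\to0$ and never vanish, so both are positive. Repeated differentiation of (3) now shows that $v$ is smooth.

Put $h=s(1+v)$. Then

$$
h+h_{\theta\theta}>0,\qquad h_s(h+h_{\theta\theta})=s,\qquad h\to0\ \text{ as }s\to0.
$$

Thus the functions $h(s,\cdot)$ are the support functions of smooth closed strictly convex curves. In the time $t=(s_0^2-s^2)/2$ these curves move by curvature and shrink to the origin. Let $\Omega$ be the domain bounded by the curve with $s=s_0$.

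We have $v=p_2+\dots+p_{14}+O(s^{29/2})$. Comparing this with Lemma 3 in degrees $2$, $7$ and $14$ successively shows that the parameters of this flow are the prescribed ones. ∎

### Proof of (c)

By Lemma 2 we can choose $(a_2,a_3,a_4)$ with $c\ne0$. Take the domain given by Lemma 4, and a unit vector $\omega$ with $c\,\omega^5=|c|$. By (a),

$$
\frac{d^{25}}{dr^{25}}U(r\omega)=2\cdot25!\,|c|\log r+O(1)\qquad\text{as }r\downarrow0.
$$

Integrating once, we find a constant $c'>0$ such that

$$
|D^{24}U(r\omega)-D^{24}U(0)|\ge c'\,r\,|\log r|\qquad\text{for small }r>0.
$$

So $U$ is not $C^{24,1}$ at $0$, and the modulus of continuity in (b) cannot be improved. ∎
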